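\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[left=2.5cm,right=2.5cm,top=2.5cm,bottom=2.5cm]{geometry}

\title{Bead representations from an odd generator and an even one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{THM}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\newtheorem{nota}[lem]{Notation}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\lie}{\mathfrak{Lie}}
\newcommand{\tlie}{\mathfrak{Lie}_{\leq 2}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\triv}{\mathrm{triv}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\HT}{\overline{\mathcal{H}}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\ind}{\uparrow_{\sym_{n-1}}^{\sym_n}}
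\renewcommand{\phi}{\varphi}

\begin{document}

\begin{abstract}
Powell determined the composition factors of the Turchin--Willwacher bead
representations indexed by the partitions $(2,1^{N-2})$. His theorem concerns the
coinvariants of the tensor powers of a free Lie algebra, and his proof passes through
`baby beads' and generalizations of the walled Brauer category.

This paper gives a short, direct proof. The free Lie algebra is evaluated on one odd
and one even generator, and only the terms that are at most linear in the even one are
kept. The problem then reduces to checking that two explicit maps have the same kernel,
and the answer appears as a single induced representation. Powell's general results on
baby beads are recovered separately, from Schur--Weyl duality.
\end{abstract}

\maketitle

\section{Introduction}

Turchin and Willwacher's {\em bead representations} \cite{TW19} are representations of
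the outer automorphism groups of free groups that come from Hochschild--Pirashvili
homology. They also occur in the cohomology of configuration spaces of wedges of circles
\cite{GH22}. Powell \cite{Pow22a} expressed their composition factors in terms of the
functors
\[
V \mapsto \HH_n(V) := H_0(\lie(V);\lie(V)^{\otimes n}).
\]
Here $V$ is a finite-dimensional vector space over a field $\kk$ of characteristic zero,
the free Lie algebra $\lie(V)$ acts by the adjoint action, and $\sym_n$ permutes the
tensor factors. He compared these with the functors
\[
V \mapsto \HT_n(V) := H_0(\lie(V);\tlie(V)^{\otimes n}),
\]
where $\tlie(V)$ is the quotient of $\lie(V)$ by the brackets of length at least three.

Our purpose is to give simple proofs of Theorems 1--5 of \cite{Pow22a}, which are
restated below with the same numbering. For a partition $\rho$, let $S^\rho$ be the
simple $\sym_{|\rho|}$-module and $S^\rho(V)$ its Schur functor. The
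{\em $\rho$-isotypical component} of a functor $F$ is
\[
F[\rho] := \mathrm{Nat}_V\big(S^\rho(V),F(V)\big).
\]

The first result says that two families of components are unaffected by truncation.

\begin{THM}\label{THM1}
For every $n\in\nat$, the surjection $\HH_n[\rho]\twoheadrightarrow\HT_n[\rho]$ is an
isomorphism when $\rho=(1^N)$ with $N\geq 0$, and when $\rho=(2,1^{N-2})$ with
$N\geq 2$.
\end{THM}

The next two results calculate these components.

\begin{THM}\label{THM2}
Let $N\geq 1$, $n\in\nat$ and $m=N-n$. If $0\leq 2m<N$, then
$\HH_n[1^N]\cong S^{(m+1,1^{N-2m-1})}$ as a $\sym_n$-module. Otherwise $\HH_n[1^N]=0$.
\end{THM}

\begin{THM}\label{THM3}
Let $N\geq 2$, $n\in\nat$ and $m=N-n$. If $0\leq 2m\leq N-2$, there is an isomorphism
of $\sym_n$-modules
\begin{equation}\label{eqn:closed}
\HH_n[2,1^{N-2}] \cong
\big(\triv_m\boxtimes S^{(2,1^{N-2m-2})}\big)\uparrow_{\sym_m\times\sym_{n-m}}^{\sym_n}.
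\end{equation}
Otherwise $\HH_n[2,1^{N-2}]=0$. Omitting any term with a negative exponent, the module
\eqref{eqn:closed} decomposes as
\[
\begin{array}{ll}
m=0 & S^{(2,1^{N-2})}\\
m=1 & S^{(2,1^{N-3})}\oplus S^{(3,1^{N-4})}\oplus S^{(2,2,1^{N-5})}\\
m\geq 2 & S^{(m+1,1^{N-2m-1})}\oplus S^{(m+2,1^{N-2m-2})}\oplus
S^{(m,2,1^{N-2m-2})}\oplus S^{(m+1,2,1^{N-2m-3})}.
\end{array}
\]
\end{THM}

Theorem \ref{THM3} is the main result. Powell states it as the list of cases; the
uniform expression \eqref{eqn:closed} is what our proof produces.

The remaining statements hold for every $\rho$. Write $\mu\preceq\lambda$ for inclusion
of Young diagrams, $\widehat\lambda$ for $(\lambda_2,\lambda_3,\ldots)$, and
$S^{\rho/\mu}$ for the skew representation.

\begin{THM}\label{THM4}
For $n\in\nat$ and a partition $\rho$, the $\sym_n$-module $\HT_n[\rho]$ is the cokernel
of a map
\[
\bigoplus_{\substack{\lambda'\vdash n-1,\ \widehat{\lambda'}\preceq\rho\\
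\lambda'_1=2n-|\rho|}}
\big((S^{\rho/\widehat{\lambda'}})^{\sym_2}\otimes S^{\lambda'}\big)\ind
\longrightarrow
\bigoplus_{\substack{\lambda\vdash n,\ \widehat\lambda\preceq\rho\\ \lambda_1=2n-|\rho|}}
S^{\rho/\widehat\lambda}\otimes S^\lambda .
\]
Its $(\lambda',\lambda)$-component vanishes unless $\lambda'\preceq\lambda$. In that
case, up to a non-zero scalar, it is adjoint to the restriction of $\pi\otimes\iota$,
where $\iota:S^{\lambda'}\hookrightarrow S^\lambda$ and
$\pi:S^{\rho/\widehat{\lambda'}}\twoheadrightarrow S^{\rho/\widehat\lambda}$ are the maps
given by Pieri's rule.
\end{THM}

The target of this map comes from the {\em baby bead} functor $\BB_n$. Let $v\in V$ act
on $V\oplus V^{\otimes2}$ by $u\mapsto u\otimes v$ on $V$ and by zero on $V^{\otimes2}$.
Extend this action to tensor powers by the Leibniz rule, and set
\[
\BB_n(V):=\mathrm{Coker}\big(V\otimes(V\oplus V^{\otimes2})^{\otimes n}\rightarrow
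(V\oplus V^{\otimes2})^{\otimes n}\big).
\]

\begin{THM}\label{THM5}
For $n\in\nat$ and a partition $\rho$, there is an isomorphism of $\sym_n$-modules
\[
\BB_n[\rho]\cong
\bigoplus_{\substack{\lambda\vdash n,\ \widehat\lambda\preceq\rho\\ \lambda_1=2n-|\rho|}}
S^{\rho/\widehat\lambda}\otimes S^\lambda .
\]
\end{THM}

\subsection{Methods and earlier work}

In \cite{Pow22a}, Theorem \ref{THM3} is deduced from Theorems \ref{THM1} and
\ref{THM4}. The first requires an intermediate truncation of $\lie(V)^{\otimes n}$. The
second is obtained using modules over three auxiliary categories, and rests on a
calculation of $\mathbf{FI}$-homology \cite{Pow22b} made with Young's orthogonal form.

Our proof of Theorem \ref{THM3} uses none of this, not even the truncation. We take $V$
to be spanned by an odd vector $\xi$ and an even vector $x$. The terms of degree zero in
$x$ detect $(1^N)$, and those of degree one detect $(1^N)$ and $(2,1^{N-2})$. In these
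degrees the free Lie superalgebra has the basis $\xi$, $[\xi,\xi]$,
$(\mathrm{ad}\,\xi)^jx$ for $j\geq0$. Let $d$ denote the action of $\xi$ on tensor
powers. There are then two observations to make.
\begin{enumerate}
\item The terms killed by the truncation lie in the image of $d^2$. This is Theorem
\ref{THM1}.
\item In the range that matters, $x\cdot w$ lies in the image of $d$ exactly when $dw=0$.
So the relations imposed by $x$ in degree one are isomorphic to those imposed by $\xi$ in
degree zero. They cancel on subtracting, which gives Theorem \ref{THM3}.
\end{enumerate}

The use of an odd generator is not new. The calculation in degree zero in $x$, which
gives Theorem \ref{THM2}, is essentially Turchin and Willwacher's de Rham complex for the
dual numbers \cite{TW17,TW19}; see also \cite{PV18}. That super vector spaces detect hook
partitions is classical \cite{BR87}, and Gadish and Hainaut \cite{GH22} exploit graded
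vector spaces in the present problem, by varying the dimensions of the spheres. The above
basis is an instance of Lazard elimination \cite{Reu93}. What we add is the passage to
first order in $x$, together with the two observations.

For Theorems \ref{THM4} and \ref{THM5} we keep Powell's plan of calculating $\BB_n$ and
then imposing antisymmetry. The categories and the input from \cite{Pow22b} are replaced
by the identity $V\oplus V^{\otimes2}=V\otimes(\kk\oplus V)$ and by Lemma \ref{lem:top}.
That lemma is a standard fact, an elementary degree zero case of Kostant's theorem
\cite{Kos61}, and we include its proof. No result of \cite{Pow22a,Pow22b} is used in this
paper.

\section{Background}\label{sect:background}

This section fixes notation and describes the free Lie superalgebra to first order in
$x$.

\subsection{Notation and conventions}

For a $\sym_a$-module $X$ and a $\sym_b$-module $Y$, set
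$X\odot Y:=(X\boxtimes Y)\uparrow_{\sym_a\times\sym_b}^{\sym_{a+b}}$. The class of $X$ in
the Grothendieck group is written $[X]$; by semisimplicity it determines $X$. We use
{\em Pieri's rule}: $\triv_m\odot S^\mu$ is the direct sum of the $S^\nu$ for which $\nu$
is obtained from $\mu$ by adding $m$ boxes, no two in the same column.

Since $V$ generates $\lie(V)$, every $\lie(V)$-module $Q$ satisfies
$H_0(\lie(V);Q)=Q/V\cdot Q$.

\subsection{Schur functors on super vector spaces}

All our functors have the form
\begin{equation}\label{eqn:schur}
F(V)=\bigoplus_{N\in\nat}F(\mathbf N)\otimes_{\sym_N}V^{\otimes N}
\end{equation}
for $\sym_N$-modules $F(\mathbf N)$. The Schur correspondence
\cite[Chapter I, Appendix A]{Mac95} is an equivalence between such functors and such
sequences of modules, under which $\otimes$ corresponds to $\odot$. In particular,
$F[\rho]\cong F(\mathbf N)\otimes_{\sym_N}S^\rho$ for $\rho\vdash N$, naturally in $F$.

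Formula \eqref{eqn:schur} also makes sense for a super vector space $V$, with $\sym_N$
acting on $V^{\otimes N}$ with Koszul signs, and $F\mapsto F(V)$ is exact and symmetric
monoidal. Hence $\lie(V)$ is the Lie superalgebra generated by $V$ inside its tensor
algebra, and $\HH_n(V)$ and $\HT_n(V)$ are given by the same quotients as before, with
Koszul signs in the actions of $V$ and of $\sym_n$.

\begin{nota}
Let $U=\kk\xi\oplus\kk x$, with $\xi$ odd and $x$ even. For $i\in\{0,1\}$, let $F^{(i)}$
be the part of $F(U)$ of degree $i$ in $x$. It is graded by the total degree in $\xi$ and
$x$.
\end{nota}

\begin{lem}\label{lem:detect}
In total degree $N$ there are isomorphisms, natural in $F$,
\[
F^{(0)}\cong F[1^N]\quad(N\geq0),\qquad\qquad
F^{(1)}\cong F[1^N]\oplus F[2,1^{N-2}]\quad(N\geq2).
\]
\end{lem}

\begin{proof}
The parts of $U^{\otimes N}$ of degrees $0$ and $1$ in $x$ are the $\sym_N$-modules
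$\sgn_N$ and $\triv_1\odot\sgn_{N-1}\cong S^{(1^N)}\oplus S^{(2,1^{N-2})}$. Apply
$F(\mathbf N)\otimes_{\sym_N}-$.
\end{proof}

\subsection{The free Lie superalgebra}

Set $\g:=\lie^{(0)}$, $M:=\lie^{(1)}$, $\eta:=[\xi,\xi]$ and $d:=[\xi,-]$.

\begin{lem}\label{lem:lie}
The space $\g$ has basis $\xi,\eta$, with $d\xi=\eta$ and $d\eta=0$. The space $M$ has
basis $d^jx$, for $j\geq0$. Moreover,
\begin{equation}\label{eqn:x}
[x,\xi]=-dx,\qquad [x,\eta]=-2d^2x.
\end{equation}
\end{lem}

\begin{proof}
In the tensor algebra, $\eta=2\xi^2$ is non-zero and commutes with $\xi$. This describes
$\g$. Antisymmetry and the Jacobi identity $[\eta,-]=2d^2$ give \eqref{eqn:x}. Now
$\lie(U)$ is spanned by the brackets $[u_1,[u_2,\ldots[u_{r-1},u_r]\ldots]]$ with
$u_i\in\{\xi,x\}$. Thus $M$ is spanned by the elements $d^jx$ and $d^j[x,a]$ with
$a\in\g$, and so by the $d^jx$ alone. These have distinct degrees, and they are non-zero
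because the word $\xi^jx$ has coefficient $1$ in $d^jx$.
\end{proof}

\section{Truncating to first order}\label{sect:trunc}

This section makes $\HH_n^{(0)}$ and $\HH_n^{(1)}$ explicit and proves Theorem
\ref{THM1}. Theorems \ref{THM1}--\ref{THM3} are clear for $n=0$, since
$\HH_0=\HT_0=\kk$, so we fix $n\geq1$ here and in Section \ref{sect:calc}.

\begin{nota}
The parts of $\lie(U)^{\otimes n}$ of degrees $0$ and $1$ in $x$ are, respectively,
\[
A:=\g^{\otimes n},\qquad\qquad
E:=\bigoplus_{i=1}^nE(i),\quad\text{where }
E(i):=\g^{\otimes i-1}\otimes M\otimes\g^{\otimes n-i}.
\]
The action of $\xi$ on a tensor product is again written $d$, so that
$d(a\otimes b)=da\otimes b+(-1)^{|a|}a\otimes db$. The action of $x$ is written
$w\mapsto x\cdot w$. Both commute with $\sym_n$, and $d$ preserves each $E(i)$.
\end{nota}

With this notation,
\begin{equation}\label{eqn:H}
\HH_n^{(0)}=A/dA,\qquad\qquad\HH_n^{(1)}=E/(dE+x\cdot A).
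\end{equation}
One has $d^2(a\otimes b)=d^2a\otimes b+a\otimes d^2b$, and $d^2$ vanishes on $\g$.
Therefore
\begin{equation}\label{eqn:d2}
\text{$d^2$ vanishes on $A$, and acts on $E(i)$ through the factor $M$ alone.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{THM1}]
By Lemma \ref{lem:lie}, the truncation $\lie(U)\twoheadrightarrow\tlie(U)$ is injective
on $\g$ and has kernel $d^2M$ on $M$. Its $n$th tensor power is thus injective on $A$
and, by \eqref{eqn:d2}, has kernel $d^2E$ on $E$. Since $d^2E\subset dE$, \eqref{eqn:H}
shows that $\HH_n^{(i)}\rightarrow\HT_n^{(i)}$ is an isomorphism for $i\in\{0,1\}$. Now
apply Lemma \ref{lem:detect}.
\end{proof}

\section{Calculating the two isotypical components}\label{sect:calc}

This section proves Theorems \ref{THM2} and \ref{THM3} directly from \eqref{eqn:H}.

\begin{nota}
A subscript $m$ on $A$, $E$ or one of their subquotients denotes the part of total degree
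$N=n+m$. A {\em word} is a tensor product of $n$ letters from $\{\xi,\eta,x\}$. Let
$B\subset E$ be the span of the words containing exactly one $x$.
\end{nota}

The words in $A_m$ and in $B_m$ contain $m$ copies of $\eta$. As $\xi$ is odd while
$\eta$ and $x$ are even, there are isomorphisms of $\sym_n$-modules
\begin{equation}\label{eqn:AB}
\begin{array}{ll}
A_m\cong\triv_m\odot\sgn_{n-m} & (0\leq m\leq n),\\[2pt]
B_m\cong\triv_m\odot\triv_1\odot\sgn_{n-m-1} & (0\leq m<n).
\end{array}
\end{equation}
Outside these ranges the modules are zero.

\subsection{The partitions $(1^N)$}

\begin{proof}[Proof of Theorem \ref{THM2}]
By Lemma \ref{lem:detect} and \eqref{eqn:H}, we must calculate $Z_m:=A_m/dA_{m-1}$. The
complex $(\g,d)$ is acyclic, hence so is its tensor power $(A,d)$. It follows that
$[A_m]=[Z_m]+[Z_{m-1}]$. By Pieri's rule, $A_0\cong S^{(1^n)}$, $A_n\cong S^{(n)}$ and
\[
A_m\cong S^{(m+1,1^{n-m-1})}\oplus S^{(m,1^{n-m})}\qquad(0<m<n).
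\]
Induction on $m$ gives $Z_m\cong S^{(m+1,1^{n-m-1})}$ for $0\leq m<n$, and $Z_m=0$
otherwise. Finally, $n-m=N-2m$.
\end{proof}

\subsection{The partitions $(2,1^{N-2})$}

By \eqref{eqn:H}, $\HH_n^{(1)}$ is the cokernel of the $\sym_n$-equivariant map
\[
\phi:A\rightarrow E/dE,\qquad w\mapsto x\cdot w,
\]
which raises the degree by one. We first identify its target.

\begin{lem}\label{lem:free}
The map $d$ is injective on $E$, and $E=B\oplus dE$.
\end{lem}

\begin{proof}
By symmetry it suffices to consider $E(1)=M\otimes\g^{\otimes n-1}$, where
\[
d(d^jx\otimes u)=d^{j+1}x\otimes u+(-1)^j\,d^jx\otimes du .
\]
Thus $d$ raises by exactly one the largest exponent $j$ that occurs in a non-zero
element. So $d$ is injective and its image meets $x\otimes\g^{\otimes n-1}$ trivially.
The same formula shows, by induction on $j$, that $d^jx\otimes u\in B+dE$.
\end{proof}

The following is the key step.

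\begin{prop}\label{prop:key}
For $m<n$, the maps $\phi:A_{m-1}\rightarrow(E/dE)_m$ and $d:A_{m-1}\rightarrow A_m$ have
the same kernel. In particular, $\phi(A_{m-1})\cong dA_{m-1}$ as $\sym_n$-modules.
\end{prop}

\begin{proof}
Write $w\in A_{m-1}$ as $w=\xi\otimes u+\eta\otimes v$, with $u,v\in\g^{\otimes n-1}$. By
\eqref{eqn:x} and \eqref{eqn:d2}, the component of $x\cdot w$ in $E(1)$ is
\[
-dx\otimes u-2d^2x\otimes v\;=\;x\otimes du-d(x\otimes u)-2d^2(x\otimes v).
\]
By Lemma \ref{lem:free}, this lies in $dE$ if and only if $du=0$. On the other hand,
\[
dw=-\xi\otimes du+\eta\otimes(u+dv).
\]
So the component of $\phi(w)$ in $E(1)/dE(1)$ vanishes if and only if no word occurring
in $dw$ has $\xi$ in position $1$. By equivariance, the same holds with any $i$ in place
of $1$. Hence $\phi(w)=0$ if and only if no word occurring in $dw$ contains $\xi$. Since
$m<n$, every word in $A_m$ contains $\xi$, so this means that $dw=0$.
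\end{proof}

\begin{proof}[Proof of Theorem \ref{THM3}]
By Lemmas \ref{lem:detect} and \ref{lem:free}, $\HH_n[1^N]\oplus\HH_n[2,1^{N-2}]$ is a
quotient of $(E/dE)_m\cong B_m$, which is zero unless $0\leq m<n$. In that range,
Proposition \ref{prop:key} and \eqref{eqn:H} give
\begin{align*}
\big[\HH_n[1^N]\big]+\big[\HH_n[2,1^{N-2}]\big]&=[B_m]-[dA_{m-1}],\\
\big[\HH_n[1^N]\big]&=[A_m]-[dA_{m-1}].
\end{align*}
Subtracting, $\big[\HH_n[2,1^{N-2}]\big]=[B_m]-[A_m]$.

Put $r:=n-m=N-2m\geq1$. The module $\triv_1\odot\sgn_{r-1}$ is $\sgn_r$ if $r=1$, and is
$\sgn_r\oplus S^{(2,1^{r-2})}$ if $r\geq2$. So, by \eqref{eqn:AB}, $[B_m]-[A_m]$ is zero
if $r=1$ and is $[\triv_m\odot S^{(2,1^{r-2})}]$ if $r\geq2$. This proves
\eqref{eqn:closed} and the vanishing statement.

The list of simple summands is Pieri's rule. When $m$ boxes are added to $(2,1^{r-2})$,
each of the first two columns receives at most one, and the others extend the first row.
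The four possibilities give $(m+2,1^{r-2})$; $(m+1,1^{r-1})$ if $m\geq1$;
$(m+1,2,1^{r-3})$ if $m\geq1$ and $r\geq3$; and $(m,2,1^{r-2})$ if $m\geq2$.
\end{proof}

\begin{rem}
The same argument calculates
$K(V):=H_1(\lie(V);\lie(V)^{\otimes n})$, which is the kernel of
$V\otimes\lie(V)^{\otimes n}\rightarrow\lie(V)^{\otimes n}$. In total degree $n+m$, one
has $K^{(0)}\cong\ker(d|A_{m-1})$ and, as $d$ is injective on $E$,
$K^{(1)}\cong\ker(\phi|A_{m-1})$. These kernels agree for $m<n$ by Proposition
\ref{prop:key}, and for $m>n$ because both maps vanish. For $m=n$, we have $\phi=0$ and
$dA_{n-1}=A_n\cong\triv_n$. Thus $K[2,1^{N-2}]$ is $\triv_n$ if $N=2n$ and is zero
otherwise. This is consistent with the calculation for $N\leq n+2$ in \cite{Pow25}.
\end{rem}

\section{Baby beads via Schur--Weyl duality}\label{sect:baby}

This section proves Theorems \ref{THM4} and \ref{THM5}. It is independent of Sections
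\ref{sect:trunc} and \ref{sect:calc}, and all vector spaces in it are ordinary ones.

\subsection{Coinvariants of Schur functors}

\begin{nota}
Let $W:=\kk e\oplus V$. Identify $V$ with the abelian subalgebra
$\mathfrak n\subset\gl(W)$ by letting $v$ act as $e\mapsto v$, $V\mapsto0$. Grade
$S^\lambda(W)$ by the degree in $e$.
\end{nota}

We use three classical facts \cite[\S6.1 and \S15.3]{FH91}. First, Schur--Weyl duality
gives $W^{\otimes n}\cong\bigoplus_{\lambda\vdash n}S^\lambda(W)\otimes S^\lambda$.
Second, $S^\lambda(W)$ is either zero or a simple $\gl(W)$-module. Third, the branching
rule gives
\[
S^\lambda(W)\cong\bigoplus_{\widehat\lambda\preceq\mu\preceq\lambda}S^\mu(V)
\]
naturally in $V$, with $S^\mu(V)$ in $e$-degree $|\lambda|-|\mu|$. In particular, the
$e$-degree is at most $\lambda_1$, and the part of $e$-degree $\lambda_1$ is
$S^{\widehat\lambda}(V)$.

\begin{lem}\label{lem:top}
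The subspace $V\cdot S^\lambda(W)$ is the part of $e$-degree less than $\lambda_1$. Hence
$S^\lambda(W)/V\cdot S^\lambda(W)\cong S^{\widehat\lambda}(V)$, naturally in $V$.
\end{lem}

\begin{proof}
If $S^{\widehat\lambda}(V)=0$, then $S^\lambda(W)=0$ by the branching rule, so suppose
otherwise. Write $\gl(W)=\mathfrak n\oplus\mathfrak p$, where $\mathfrak p$ is the
stabilizer of the line $\kk e$. The subalgebra $\mathfrak p$ does not lower the
$e$-degree, so it preserves $S^{\widehat\lambda}(V)$. By simplicity and the
Poincar\'e--Birkhoff--Witt theorem, $S^{\widehat\lambda}(V)$ therefore generates
$S^\lambda(W)$ over $\mathfrak n$. The result follows, since $\mathfrak n$ lowers the
$e$-degree by one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM5}]
Identify $P:=V\oplus V^{\otimes2}$ with $V\otimes W$, so that $V$ acts through the factor
$W$. Then $P^{\otimes n}=V^{\otimes n}\otimes W^{\otimes n}$. Schur--Weyl duality and
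Lemma \ref{lem:top} give
\begin{equation}\label{eqn:B}
\BB_n(V)\cong\bigoplus_{\lambda\vdash n}
V^{\otimes n}\otimes S^{\widehat\lambda}(V)\otimes S^\lambda,
\end{equation}
with $\sym_n$ acting diagonally on $V^{\otimes n}$ and $S^\lambda$. By Frobenius
reciprocity, the $\rho$-isotypical component of $V^{\otimes k}\otimes S^\mu(V)$ is zero
unless $|\rho|=k+|\mu|$ and $\mu\preceq\rho$, when it is the $\sym_k$-module
$S^{\rho/\mu}=S^\mu\otimes_{\sym_{|\mu|}}S^\rho$. For $k=n$ and $\mu=\widehat\lambda$,
the condition on degrees reads $\lambda_1=2n-|\rho|$.
\end{proof}

\subsection{Imposing antisymmetry}

\begin{proof}[Proof of Theorem \ref{THM4}]
We may assume that $n\geq1$. The surjection $P\twoheadrightarrow\tlie(V)$ given by
$u\mapsto u$ and $u\otimes v\mapsto[v,u]$ commutes with the action of $V$. Its kernel is
the space $\Gamma^2(V)\subset V^{\otimes2}$ of symmetric tensors, on which $V$ acts by
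zero. Thus there is a $V$-equivariant exact sequence
\[
\big(P^{\otimes n-1}\otimes\Gamma^2(V)\big)\ind\rightarrow P^{\otimes n}\rightarrow
\tlie(V)^{\otimes n}\rightarrow0 .
\]
Taking coinvariants is right exact, so we obtain the exact sequence
\[
\big(\BB_{n-1}(V)\otimes\Gamma^2(V)\big)\ind\rightarrow\BB_n(V)\rightarrow
\HT_n(V)\rightarrow0 .
\]
Substitute \eqref{eqn:B} and pass to $\rho$-isotypical components. The component of
$V^{\otimes n-1}\otimes\Gamma^2(V)\otimes S^{\widehat{\lambda'}}(V)$ is
$(S^{\rho/\widehat{\lambda'}})^{\sym_2}$ if $\lambda'_1=2n-|\rho|$ and
$\widehat{\lambda'}\preceq\rho$, and is zero otherwise. This is the stated presentation.

It remains to identify the components of the map. It is induced by restricting the
inclusion $P^{\otimes n-1}\otimes V^{\otimes2}\subset P^{\otimes n}$, which is the tensor
product of the identity of $V^{\otimes n}$ with
$W^{\otimes n-1}\otimes V\subset W^{\otimes n}$. Under Schur--Weyl duality, the equality
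$W^{\otimes n-1}\otimes W=W^{\otimes n}$ becomes an $\sym_{n-1}$-equivariant isomorphism
\[
\bigoplus_{\lambda'\vdash n-1}S^{\lambda'}(W)\otimes W\otimes S^{\lambda'}
\;\cong\;\bigoplus_{\lambda\vdash n}S^\lambda(W)\otimes S^\lambda .
\]
The restriction of $S^\lambda$ to $\sym_{n-1}$ is
$\bigoplus_{\lambda'\preceq\lambda}S^{\lambda'}$. So the $(\lambda',\lambda)$-component
of this isomorphism is zero unless $\lambda'\preceq\lambda$, when it is $p\otimes\iota$
for a natural surjection $p:S^{\lambda'}(W)\otimes W\twoheadrightarrow S^\lambda(W)$.

In our situation $\lambda'_1=\lambda_1$, so that $p$ restricts to
\[
\overline p:S^{\widehat{\lambda'}}(V)\otimes V\rightarrow S^{\widehat\lambda}(V),
\]
and this is the map induced on coinvariants. We claim that it is surjective. By Lemma
\ref{lem:top}, the part of $S^{\lambda'}(W)\otimes W$ of $e$-degree $\lambda_1$ is
spanned by the elements $y\otimes v$ and $(v\cdot y)\otimes e$, for
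$y\in S^{\widehat{\lambda'}}(V)$ and $v\in V$. Now $p(y\otimes e)=0$, as it has
$e$-degree $\lambda_1+1$. Acting by $v$ gives $p((v\cdot y)\otimes e)=-p(y\otimes v)$,
which proves the claim.

Thus $\overline p$ is the projection of Pieri's rule, which is unique up to a non-zero
scalar. Tensoring it with $V^{\otimes n}$ and taking $\rho$-isotypical components gives
the map $\pi$ of the statement.
\end{proof}

\end{document}
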